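# The phase diagram of the ferromagnetic Ashkin–Teller model on isoradial graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase transitions of the ferromagnetic Ashkin–Teller model with $Z$-invariant weights on every doubly periodic isoradial graph. When the four-spin coupling $U$ does not exceed the two-spin coupling $J$, there is a single transition. It is sharp and continuous, and it occurs exactly at the $Z$-invariant weights. When $U>J$, there are two distinct transitions, one on each side of these weights. In particular, the Temperley–Ashley curve $e^{4J}=1+2e^{-4U}$ is the critical curve of the triangular lattice for $0<U\le J$, and a partially ordered phase exists on the triangular and hexagonal lattices for all $U>J>0$.

## 1 Introduction

The Ashkin–Teller model [AT43], in the form given to it by Fan [Fan72], consists of two Ising configurations $\sigma,\sigma'$ with coupling $J$, tied together by a four-spin interaction of strength $U$. It includes two independent Ising models ($U=0$) and the four-state Potts model ($U=J$). It has two order parameters, $\sigma$ and $\tau=\sigma\sigma'$, which need not order at the same temperature.

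On the square lattice, the phase diagram was predicted in the 1970s [Weg72, WL74]. There should be one transition, on the self-dual line, when $U\le J$, and two transitions when $U>J$. Pfister [Pfi82] proved the splitting for $U>2J$. Glazman and Peled [GP23] showed that the self-dual line is partially ordered for $U>J$. Aoun, Dober and Glazman [ADG24] then established the whole picture for $J,U>0$. Continuity for $U\le J$ follows from the delocalisation of the six-vertex model; see Glazman and Lammers [GL25].

These arguments use the self-duality and the symmetries of $\mathbb Z^2$. On other lattices, predictions come from the star-triangle relation. Temperley and Ashley [TA79] obtained in this way a critical curve for the triangular lattice. Lottini and Rajabpour [LR10] proposed a critical surface for general isoradial graphs, which are the geometric setting of Baxter's $Z$-invariant models [Bax78]. To our knowledge, these predictions have been proved only in two cases: the Ising model (see [CD13]) and the four-state Potts model, treated by Duminil-Copin, Li and Manolescu [DLM18].

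The purpose of this paper is to prove them throughout the ferromagnetic regime, and to show that the transition splits exactly at the Potts point.

### 1.1 Definition of the model

**Isoradial graphs.** Consider a tiling $\mathbb G^\diamond$ of the plane by rhombi of side $1$, with vertices coloured alternately black and white. The black diagonals form an *isoradial graph* $\mathbb G$, and the white diagonals form its dual $\mathbb G^*$. For an edge $e$, let $\theta_e\in(0,\pi)$ be the angle of its rhombus at an endpoint of $e$. Then $\theta_{e^*}=\pi-\theta_e$. The triangular, square and hexagonal lattices have $\theta_e=\pi/3$, $\pi/2$ and $2\pi/3$, respectively.

We assume that the coloured tiling is *doubly periodic*, that is, invariant under a lattice of translations $\Gamma$. We write $\Lambda_n(v)$ for the set of vertices of $\mathbb G$ within Euclidean distance $n$ of $v$, and $E(\Lambda)$ for the set of edges with at least one endpoint in $\Lambda$.

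**The Ashkin–Teller model.** Fix periodic couplings $J_e,U_e>0$, an inverse temperature $\beta>0$ and a finite set of vertices $\Lambda$. Let $\langle\cdot\rangle^+_{\Lambda,\beta}$ be the expectation over $\pm1$-valued configurations $(\sigma,\sigma')$ equal to $+1$ outside $\Lambda$, with weight

$$
\exp\Big(\beta\sum_{e=uv\in E(\Lambda)}J_e(\sigma_u\sigma_v+\sigma'_u\sigma'_v)+U_e\,\tau_u\tau_v\Big),\qquad \tau=\sigma\sigma'.
$$

By the Griffiths–Kelly–Sherman (GKS) inequalities [KS68], products of spins are positively correlated. Their expectations therefore increase with each coupling, and increase when further spins are fixed to $+1$. This defines $\langle\cdot\rangle^+_{\Lambda,\beta}$ for infinite $\Lambda$ as a limit. We drop $\Lambda$ when it is the whole graph, and $\beta$ when it equals $1$.

For $\varphi\in\{\sigma,\tau\}$, set

$$
\beta_c^\varphi=\sup\{\beta:\langle\varphi_v\rangle^+_\beta=0\},\qquad M_n^\varphi(\beta)=\max_v\,\langle\varphi_v\rangle^+_{\Lambda_n(v),\beta}.
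$$

By GKS, the vanishing of $\langle\varphi_v\rangle^+_\beta$ does not depend on $v$. We say that $\varphi$ *decays exponentially* if $M^\varphi_n\le Ce^{-cn}$ for some $c,C>0$. This also bounds the two-point function, since $\langle\varphi_u\varphi_v\rangle^+\le M^\varphi_r$ whenever $r<|u-v|$.

**The $Z$-invariant weights.** We parametrise couplings by

$$
b_e=\tanh 2J_e,\qquad a_e=e^{-2U_e}/\cosh 2J_e. \tag{1.1}
$$

At $\beta=1$, the weight of an edge $e=uv$ is then proportional to

$$
W_e=\begin{cases}1+b_e\,\sigma_u\sigma_v&\text{if }\tau_u=\tau_v,\\ a_e&\text{otherwise.}\end{cases}
$$

Note that $U_e>0$ is equivalent to $a_e^2+b_e^2<1$, and $U_e\le J_e$ is equivalent to $a_e+b_e\ge1$.

Fix $\Delta<0$ and define

$$
[x]=\begin{cases}\sin(\zeta x)&\text{if }\Delta=-\cos\zeta,\ \ 0<\zeta<\pi/2,\\ x&\text{if }\Delta=-1,\\ \sinh(\lambda x)&\text{if }\Delta=-\cosh\lambda,\ \ \lambda>0.\end{cases}
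$$

The *$Z$-invariant couplings* are given by

$$
a_e=\frac{[1-\theta_e/\pi]}{[1]},\qquad b_e=\frac{[\theta_e/\pi]}{[1]}. \tag{1.2}
$$

They satisfy $a_e^2+b_e^2-2\Delta a_eb_e=1$. Hence $0<U_e\le J_e$ on every edge if $-1\le\Delta<0$, and $U_e>J_e$ on every edge if $\Delta<-1$.

### 1.2 Results

In the next two theorems, $\mathbb G$ is a doubly periodic isoradial graph with the couplings (1.2).

**Theorem 1.1.** *Let $-1\le\Delta<0$. Then $\beta_c^\sigma=\beta_c^\tau=1$. More precisely:*

- *for $\beta<1$, both $\sigma$ and $\tau$ decay exponentially;*
- *for $\beta=1$, $\langle\sigma_v\rangle^+=\langle\tau_v\rangle^+=0$, and there exists $c>0$ such that $M_n^\sigma\ge c/n$ for all $n\ge1$;*
- *for $\beta>1$, $\langle\sigma_v\rangle^+_\beta>0$ and $\langle\tau_v\rangle^+_\beta>0$.*

**Theorem 1.2.** *Let $\Delta<-1$. Then $\beta_c^\tau<1<\beta_c^\sigma$. Moreover, each $\varphi\in\{\sigma,\tau\}$ decays exponentially for $\beta<\beta_c^\varphi$.*

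Theorem 1.2 appears to be new even for the square lattice with different horizontal and vertical couplings. On the triangular and hexagonal lattices, the two theorems cover all homogeneous ferromagnetic couplings.

**Corollary 1.3.** *Consider constant couplings $J,U>0$, and let $\beta_*$ be the unique solution of*

$$
e^{4\beta J}=1+2e^{-4\beta U}\qquad\text{on the triangular lattice,}
$$

$$
\sinh^2(2\beta J)=e^{-2\beta U}\cosh(2\beta J)+e^{-4\beta U}\qquad\text{on the hexagonal lattice.}
$$

*If $U\le J$, then $\beta_c^\sigma=\beta_c^\tau=\beta_*$ and both magnetisations vanish at $\beta_*$. If $U>J$, then $\beta_c^\tau<\beta_*<\beta_c^\sigma$. All these transitions are sharp.*

We do not treat $U<0$, where the GKS inequalities are unavailable. Nor do we locate the two transitions of Theorem 1.2, for which no formula is predicted.

The proofs use track exchanges, as developed for percolation by Grimmett and Manolescu [GM14] and for the random-cluster model in [DLM18]. Those works transport crossing estimates, which requires controlling how paths drift. Here we rearrange tracks inside a strip with plus boundary conditions, gathering the copies of one track next to a given line. Together with GKS, this gives an inequality between the plus states of two different graphs (Proposition 2.2). Two applications of it reduce any periodic graph to a rectangular lattice, where results on the six-vertex model apply. No crossing estimates are needed.

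**Organisation of the paper.** Section 2 contains the star-triangle relation and the comparison inequality. Theorem 1.1 is proved in Section 3, which also collects the properties of the graphical representation. Theorem 1.2 and Corollary 1.3 are proved in Section 4.

## 2 Star-triangle transformation

In this section $\beta=1$, and every rhombus carries the weight (1.2).

### 2.1 The star-triangle relation

Write $s_v=(\sigma_v,\tau_v)$, and let $W_\theta$ be the weight of an edge of angle $\theta$. Replacing $\theta$ by $\pi-\theta$ exchanges $a$ and $b$. The following relation is classical.

**Proposition 2.1.** *If $\theta_1+\theta_2+\theta_3=\pi$, then*

$$
\sum_{s_0}\prod_{i=1}^3W_{\pi-\theta_i}(s_0,s_i)=2\,W_{\theta_1}(s_2,s_3)\,W_{\theta_2}(s_1,s_3)\,W_{\theta_3}(s_1,s_2).
$$

*Proof.* Let $a_i,b_i$ be the parameters of $\theta_i$, and let $\{i,j,k\}=\{1,2,3\}$. The identity $[x][1]+[y][z]=[1-y][1-z]$, valid for $x+y+z=1$, gives

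$$
b_i+b_jb_k=a_ja_k. \tag{2.1}
$$

Divide both sides of the claimed relation by $2$. If $\tau_1=\tau_2=\tau_3$, they become

$$
1+b_1b_2b_3+\sum_i a_ja_k\,\sigma_j\sigma_k\qquad\text{and}\qquad 1+b_1b_2b_3+\sum_i(b_i+b_jb_k)\,\sigma_j\sigma_k.
$$

If $\tau_1\ne\tau_2=\tau_3$, they become

$$
b_1(1+a_2a_3\sigma_2\sigma_3)+b_2b_3\qquad\text{and}\qquad a_2a_3(1+b_1\sigma_2\sigma_3).
$$

In both cases they agree by (2.1). $\square$

Three rhombi around a vertex of degree three form a hexagon, which has exactly one other tiling by three rhombi. Passing from one tiling to the other is called a *flip*. It exchanges a star and a triangle of $\mathbb G$. By Proposition 2.1, a flip preserves the joint law of all spins other than the one at the centre of the hexagon.

### 2.2 Train tracks

A *track* is a bi-infinite sequence of rhombi, each glued to the next along a side parallel to a fixed unit vector, its *transverse vector*.

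Fix a track $t$, which we call horizontal. We use the following facts from [DLM18, Section 2.4.2].

The track $t$ is invariant under a non-zero element of $\Gamma$. Together with the tracks that do not cross it, it forms an ordered family $(t_j)_{j\in\mathbb Z}$ with $t_0=t$. Every other track crosses each $t_j$ exactly once. For some $m\ge1$, a translation in $\Gamma$ maps each $t_j$ to $t_{j+m}$.

Let $\mathbb G^\square$ be the graph whose tiling consists of consecutive rows, such that row $0$ is $t$ and row $j$ has the transverse vector of $t_j$. It is an embedding of the square lattice. The second fact, a version of [GM14, Lemma 7.1] applied on both sides of $t$, is the following.

> **Straightening.** For all $M,N$, there is a finite sequence of flips, acting between $t_{-N}$ and $t_N$ (inclusive) and involving no rhombus of $t$, after which the tiling contains the block of $\mathbb G^\square$ formed by rows $-N,\dots,N$ and columns $-M,\dots,M$.

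Let $\ell_j$ be the lower boundary of $t_j$, and put $\ell=\ell_0$. Let $S_n$ be the set of black vertices strictly between $\ell_{-n}$ and $\ell_n$.

Finally, define the *stack* $\mathbb G^t$ by tiling the plane with the translates of $t$ by integer multiples of its transverse vector, keeping the colours on $\ell$. It is again doubly periodic. If $s$ is a track of $\mathbb G^t$ that crosses $t$, then all rhombi of $s$ are translates of each other. Consequently

$$
(\mathbb G^t)^s=\mathbb L_\theta\quad\text{for some }\theta\in(0,\pi), \tag{2.2}
$$

where $\mathbb L_\theta$ is the rectangular lattice whose two families of edges have angles $\theta$ and $\pi-\theta$.

### 2.3 Switching between isoradial graphs

We now add the graph to the notation, and write $\sigma_A=\prod_{v\in A}\sigma_v$.

**Proposition 2.2.** *For every $n\ge1$ and every finite set $A$ of black vertices of $\ell$,*

$$
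\langle\sigma_A\rangle^+_{\mathbb G,\,S_{mn+1}}\le\langle\sigma_A\rangle^+_{\mathbb G^t,\,S_n}.
$$

*In particular, $\langle\sigma_A\rangle^+_{\mathbb G}\le\langle\sigma_A\rangle^+_{\mathbb G^t}$.*

*Proof.* Put $N=mn$.

*Step 1: straightening.* Fix all spins outside $S_{N+1}$ to $+1$ and perform the straightening flips. They remove no fixed vertex and no vertex of $\ell$, so they preserve the expectation of $\sigma_A$. Now fix to $+1$ all spins outside the interior of the block formed by rows $-N,\dots,N-1$ and columns $-M,\dots,M$. By GKS, this can only increase the expectation. Letting $M\to\infty$ gives

$$
\langle\sigma_A\rangle^+_{\mathbb G,S_{N+1}}\le\langle\sigma_A\rangle^+_{\mathbb G^\square,S_N}.
$$

*Step 2: exchanging rows.* We claim that the right-hand side is unchanged when two adjacent rows of the strip, lying on the same side of $\ell$, are exchanged. We may assume that their transverse vectors differ.

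Cut the strip at columns $\pm M$. Keep plus boundary conditions on its top and bottom, and leave its two ends free. At one of the ends, the two rows form a concave corner, which we fill with one extra rhombus. Successive flips slide this rhombus to the other end and exchange the two rows. They only modify vertices on the line between the rows, so they preserve the expectation of $\sigma_A$.

A strip of bounded height with periodic positive weights has a unique Gibbs measure. The modifications at the ends therefore have no effect as $M\to\infty$, and the claim follows.

*Step 3: gathering.* Above $\ell$, the $n$ rows $0,m,\dots,(n-1)m$ have the transverse vector of $t$. Below $\ell$, so do the $n$ rows $-m,\dots,-nm$. Use Step 2 to move these $2n$ rows next to $\ell$. They then form the strip $S_n$ of $\mathbb G^t$. Fixing all spins outside it to $+1$ and applying GKS proves the inequality. The last assertion follows by letting $n\to\infty$. $\square$

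## 3 Proofs for $-1\le\Delta<0$

### 3.1 Notation and properties

This subsection applies to any periodic couplings $J_e,U_e>0$ of one of two types:

- *type I*: $U_e\le J_e$ for all $e$;
- *type II*: $U_e>J_e$ for all $e$.

We absorb $\beta$ into the couplings, which does not change the type.

We use the graphical representation of [CM97, PV97]. Put $\rho=\sigma'$ in type I and $\rho=\tau$ in type II. Then

$$
W_e=\sum_{i,j\in\{0,1\}}w_e(i,j)\,\mathbf 1[\sigma_u=\sigma_v]^i\,\mathbf 1[\rho_u=\rho_v]^j,
$$

with the following non-negative coefficients.

| | $w(0,0)$ | $w(1,0)$ | $w(0,1)$ | $w(1,1)$ |
|---|---|---|---|---|
| type I | $1-b$ | $a+b-1$ | $a+b-1$ | $2(1-a)$ |
| type II | $a$ | $0$ | $1-a-b$ | $2b$ |

Define a measure on pairs of percolation configurations on $E(\Lambda)$ by

$$
\Phi_\Lambda(\omega,\eta)\propto2^{k(\omega)+k(\eta)}\prod_ew_e(\omega_e,\eta_e),
$$

where $k$ counts clusters after all vertices of $\Lambda^c$ are identified. The spins are recovered by giving independent uniform signs to the clusters of $\omega$ (for $\sigma$) and of $\eta$ (for $\rho$). Clusters meeting $\Lambda^c$ receive the sign $+$. Connections refer to $\omega$ unless stated otherwise, so that

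$$
\langle\sigma_v\rangle^+_\Lambda=\Phi_\Lambda(v\leftrightarrow\Lambda^c).
$$

The same formula holds for $\rho$ and $\eta$.

In both types, $w(0,0)w(1,1)\ge w(0,1)w(1,0)$. In type I this is exactly the condition $a^2+b^2\le1$. Hence $\Phi_\Lambda$ and its two marginals satisfy the FKG lattice condition, with the usual consequences.

- Conditionally on the edges outside $E(\Lambda')$, where $\Lambda'\subset\Lambda$, the configuration on $E(\Lambda')$ is dominated by $\Phi_{\Lambda'}$. We call this the *comparison between boundary conditions*.
- The measures $\Phi_\Lambda$ decrease to a $\Gamma$-ergodic limit $\Phi$.
- Under $\Phi$, each of $\omega$, $\eta$ and their duals has at most one infinite cluster [BK89].

The *dual couplings* on $\mathbb G^*$ are obtained by exchanging $a_e$ and $b_e$. They have the same type. The dual of (1.2) on $\mathbb G$ is (1.2) on $\mathbb G^*$. By Euler's formula, the pair $(\omega^*,\eta^*)$ in type I, or $(\eta^*,\omega^*)$ in type II, is the representation of the dual couplings with free boundary conditions.

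The next three lemmas are standard. They follow the treatment of the square lattice in [ADG24]. Let $C_0$ be such that at most $C_0n$ vertices outside $\Lambda_n(v)$ have a neighbour in $\Lambda_n(v)$, for all $v$ and $n\ge1$.

**Lemma 3.1 (finite-size criterion).** *If $C_0nM_n^\sigma<1$ for some $n\ge1$, then $\sigma$ decays exponentially. In particular, among couplings of type II, exponential decay of $\sigma$ is an open condition.*

*Proof.* Suppose that $v\leftrightarrow\Lambda_N(v)^c$. Then $v\leftrightarrow\Lambda_n(v)^c$. Moreover, one of the at most $C_0n$ outer neighbours of $\Lambda_n(v)$ is connected to $\Lambda_N(v)^c$ without using $E(\Lambda_n(v))$. Edges have length less than $2$, so the comparison between boundary conditions gives

$$
M_N^\sigma\le C_0nM_n^\sigma\,M^\sigma_{N-n-2}.
$$

Iterating proves the first claim. The second follows because $M_n^\sigma$ is continuous in the couplings. $\square$

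**Lemma 3.2 (duality).** *Suppose that $\sigma$ decays exponentially on $\mathbb G$. Then, for the dual couplings, $\langle\sigma_f\rangle^+_{\mathbb G^*}>0$ in type I, and $\langle\tau_f\rangle^+_{\mathbb G^*}>0$ in type II.*

*Proof.* By the Borel–Cantelli lemma, $\Phi$-almost surely only finitely many vertices lie on $\omega$-open circuits surrounding a given face. Hence $\omega^*$ has an infinite cluster. The dual measure with free boundary conditions is dominated by the one with wired boundary conditions, and the claim follows. $\square$

**Lemma 3.3 (sharpness).** *If $\langle\sigma_v\rangle^+_\beta=0$, then $\sigma$ decays exponentially at every $\beta'<\beta$. In type II, the same holds for $\tau$.*

*Proof.* Start from the couplings at $\beta$, and multiply $w_e(1,0)$ and $w_e(1,1)$ by $p\in[\frac12,1]$. This preserves the lattice condition and tilts the law of $\omega$ by $p^{|\omega|}$. Denote the resulting measures by $\Phi^p_\Lambda$. With $B_n(v)$ the ball for the graph distance, put

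$$
f_n(p)=\sum_v\Phi^p_{B_{2n}(v)}\big(v\leftrightarrow\partial B_n(v)\big),
$$

where $v$ runs over representatives of the $\Gamma$-orbits.

The marginal on $\omega$ is monotonic. The inequality of Duminil-Copin, Raoufi and Tassion [DRT19, Lemma 3.2] states that, for such a measure $\mu$ and $A=\{v\leftrightarrow\partial B_n(v)\}$,

$$
\sum_e\operatorname{Cov}(\mathbf 1_A,\omega_e)\ge\frac{n\,\mu(A)(1-\mu(A))}{4\max_{x\in B_n(v)}\sum_{k<n}\mu(x\leftrightarrow\partial B_k(x))}.
$$

For $\mu=\Phi^p_{B_{2n}(v)}$, the left-hand side equals $p\frac{d}{dp}\mu(A)$, and $1-\mu(A)$ is bounded below by finite energy. For $k\le n/2$, the comparison between boundary conditions gives $\mu(x\leftrightarrow\partial B_k(x))\le f_k(p)$. These terms make up at least half of the sum over $k<n$. Therefore

$$
f_n'\ge c\,\frac{n}{\sum_{k<n}f_k}\,f_n.
$$

By [DRT19, Lemma 3.1], there is a threshold in $[\frac12,1]$ below which $f_n$ decays exponentially and above which $\lim_n f_n>0$. Since $\lim_nf_n(1)=0$, this threshold is $1$.

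Now $\Phi^p_\Lambda$ represents a spin system whose edge weights are positive functions of $(\sigma_u\sigma_v,\sigma_u'\sigma_v')$. Each such weight is proportional to

$$
\exp\big(J_e^{(1)}\sigma_u\sigma_v+J_e^{(2)}\sigma'_u\sigma'_v+\tilde U_e\tau_u\tau_v\big),
$$

with couplings that depend continuously on $p$. For $p<1$ close enough to $1$, these couplings exceed $\beta'J_e$, $\beta'J_e$ and $\beta'U_e$, respectively. The claim follows from GKS. For $\tau$ in type II, tilt $\eta$ instead of $\omega$. $\square$

Finally, in any volume,

$$
(\langle\sigma_v\rangle^+)^2\le\langle\tau_v\rangle^+,\qquad\text{and in type I,}\quad\langle\tau_v\rangle^+\le\langle\sigma_v\rangle^+. \tag{3.1}
$$

The first inequality is GKS. For the second, write $\sigma_v-\tau_v=(1-\sigma'_v)\sigma_v$ and condition on $\sigma'$. Then $\sigma$ is an Ising model with plus boundary conditions and couplings $J_e\pm U_e\ge0$, so its conditional mean is non-negative.

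### 3.2 Rectangular lattices

The *six-vertex spin model* has a spin $\tau$ at each black vertex and a spin $\tau^*$ at each white vertex. The rhombus of $e$ has weight

- $1$ if both the black spins and the white spins agree;
- $a_e$ if only the black spins disagree;
- $b_e$ if only the white spins disagree;
- $0$ if both disagree.

On $\mathbb L_\theta$ with the couplings (1.2), this is the spin representation of the homogeneous six-vertex model with weights $(a,b,1)$.

Let $\Lambda$ be the interior of a box of $\mathbb L_\theta$. Expand the factors $1+b_e\sigma_u\sigma_v$ and sum over $\sigma$. The subgraphs that survive are the domain walls of $\tau^*$. Thus the law of $\tau$ under $\langle\cdot\rangle^+_\Lambda$ is the black marginal of the six-vertex model with plus boundary conditions on the black spins.

We use the delocalisation theorem of [GL25] in its spin form.

**Theorem 3.4 (Glazman–Lammers).** *Let $0<a,b\le1\le a+b$. In the infinite-volume limit of the six-vertex spin model with plus boundary conditions on the black spins, the black spins have mean zero.*

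Together with (3.1), this gives

$$
\langle\sigma_v\rangle^+_{\mathbb L_\theta}=0\qquad\text{for all }\theta\in(0,\pi)\text{ and }-1\le\Delta<0. \tag{3.2}
$$

### 3.3 Doubly periodic isoradial graphs

*Proof of Theorem 1.1.* Choose tracks $t$ and $s$ as in (2.2). By Proposition 2.2 and (3.2), the magnetisation of $\sigma$ at $\beta=1$ vanishes on $\mathbb G^t$. A second application of the proposition shows that it vanishes on $\mathbb G$. The same is true of $\mathbb G^*$, which is also doubly periodic and isoradial.

Lemma 3.3 now gives exponential decay of $\sigma$ on $\mathbb G$ for $\beta<1$.

At $\beta=1$, $\sigma$ does not decay exponentially on $\mathbb G$, since Lemma 3.2 would then make the magnetisation of $\mathbb G^*$ positive. Lemma 3.1 therefore gives $M_n^\sigma\ge1/(C_0n)$, and Lemma 3.3 gives $\langle\sigma_v\rangle^+_\beta>0$ for every $\beta>1$.

The statements about $\tau$ follow from (3.1). $\square$

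## 4 Proofs for $\Delta<-1$

The main step is the following proposition.

**Proposition 4.1.** *Let $\Delta<-1$. On every doubly periodic isoradial graph, $\sigma$ decays exponentially at $\beta=1$.*

Exponential decay refers to finite volumes with plus boundary conditions, so we begin by showing that it can be checked in infinite volume. Statements of this kind go back to Alexander [Ale04]; see also [ADG24]. Until Section 4.3, we take $\beta=1$.

**Lemma 4.2.** *If $\Phi(u\leftrightarrow v)\le Ce^{-c|u-v|}$ for all vertices $u,v$, then $\sigma$ decays exponentially.*

*Proof.* Fix $v$, and put $\Lambda=\Lambda_{4n}(v)$ and $A=\{v\leftrightarrow\Lambda_n(v)^c\}$. Let $P$ be the joint law of the spins and of $(\omega,\eta)$ with plus boundary conditions outside $\Lambda$. Let $P_\infty$ be its infinite-volume counterpart, in which infinite clusters have the sign $+$. We prove that

$$
P(A)\le e^{o(n)}P_\infty(A). \tag{4.1}
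$$

This suffices, because $\langle\sigma_v\rangle^+_\Lambda\le P(A)$, while $P_\infty(A)$ is exponentially small by a union bound.

The ring $R=\Lambda_{2n+2}(v)\setminus\Lambda_{2n}(v)$ has $O(n)$ vertices and separates $\Lambda_{2n}(v)$ from the rest of the graph. By the Markov property, the conditional probability of $A$ given the spins $s_R$ on $R$ is the same function $g(s_R)$ under $P$ and under $P_\infty$. Changing the spins at one vertex of $R$ changes $g$ by at most a constant factor $K$.

Let $Q=P(\cdot\mid A)$. Under $Q$, the pair $(\omega,\eta)$ dominates $\Phi$ on $E(\Lambda)$ by FKG. For $x\in R$ and $n$ large, its restriction to $E(\Lambda_{n/2}(x))$ is dominated by $\Phi_{\Lambda_{n/2}(x)}$, since $A$ does not depend on these edges. Couple the pairs under $Q$ and $P_\infty$ monotonically. For fixed $r$, they then agree on $E(\Lambda_r(x))$ with probability tending to $1$, uniformly in $x\in R$.

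Extend the coupling to the spins by giving the same sign to any finite cluster in $\Lambda$ that is common to the two samples. Consider the cluster of $x$, for $\omega$ or for $\eta$, in the sample from $P_\infty$.

- If it is infinite, then $x$ is connected to $\Lambda^c$ in the other sample, and both signs are $+$.
- If it lies in $\Lambda_r(x)$ and the samples agree on $E(\Lambda_r(x))$, the two signs also agree.

The probability that this cluster is finite but leaves $\Lambda_r(x)$ tends to $0$ as $r\to\infty$. Hence the expected number of vertices of $R$ at which the spins differ is $o(n)$. By Markov's inequality, this number is $o(n)$ with probability at least $3/4$.

On the other hand,

$$
Q\big(g(s_R)<\tfrac14P(A)\big)=\frac{E_P\big[g\,\mathbf 1[g<\frac14P(A)]\big]}{P(A)}\le\frac14.
$$

So with probability at least $1/2$, the sample from $P_\infty$ satisfies $g(s_R)\ge\frac14K^{-o(n)}P(A)$. Taking expectations gives (4.1). $\square$

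### 4.1 Rectangular lattices

A *height function* takes even values on black vertices and odd values on white vertices, and changes by $\pm1$ along each side of a rhombus. It determines six-vertex spins: the spin is $+1$ exactly when the height is $0$ or $1$ modulo $4$. We use the following results of [GP23, Theorems 2 and 3 and the remark after Theorem 2], the last of which relies on Sheffield [She05].

**Theorem 4.3 (Glazman–Peled).** *Let $a,b>0$ and $a+b<1$. For each $n\in\mathbb Z$, the six-vertex measures with boundary heights $n,n+1$ converge to an ergodic Gibbs measure $\mathsf{HF}^{n,n+1}$, and the following hold.*

1. *Every Gibbs measure on height functions that is invariant under colour-preserving translations is a mixture of the measures $\mathsf{HF}^{n,n+1}$.*
2. *There exist $M,\alpha>0$ with the following property. Under $\mathsf{HF}^{n,n+1}$, the probability that a given vertex belongs to a path of diameter at least $k$, made of sides and diagonals of rhombi and avoiding the heights $n,n+1$, is at most $Me^{-\alpha k}$.*
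3. *Under $\mathsf{HF}^{n,n+1}$, the black spins and the white spins have non-zero means, whose signs are those of the corresponding heights in $\{n,n+1\}$.*

When $a=b$, exponential decay of $\sigma$ is proved in [GP23, ADG24]. The next proof needs no symmetry of the lattice other than translations.

**Proposition 4.4.** *For $\Delta<-1$ and every $\theta$, $\sigma$ decays exponentially on $\mathbb L_\theta$.*

*Proof. Step 1: $\eta$ percolates.* Consider the six-vertex model in a box, with both the black and the white spins equal to $+1$ outside. By the expansion of Section 3.2, its black marginal is the law of $\tau$ in the Ashkin–Teller model on the closed box, with $\tau=+1$ on the boundary and $\sigma$ free. By GKS and item 3 of Theorem 4.3, $\langle\tau_v\rangle^+>0$. Thus $\eta$ has a unique infinite cluster $\Phi$-almost surely.

*Step 2: finite clusters of $\omega^*$ are small.* Let $\Lambda$ be the interior of a box. By Euler's formula, $\Phi_\Lambda$ is proportional to $2^{k(\eta)+k(\omega^*)}$ times a product of edge weights. These are $a_e$, $1-a_e-b_e$ and $b_e$ for the states $(0,0)$, $(0,1)$ and $(1,1)$, respectively.

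Sample $\tau$ from $\eta$ as before, and sample $\tau^*$ by giving independent uniform signs to the clusters of $\omega^*$. Summing over $(\omega,\eta)$ shows that $(\tau,\tau^*)$ follows the six-vertex spin model. The associated height function is constant on the clusters of $\eta$, and we normalise it to vanish on $\Lambda^c$.

By Step 1, as $\Lambda$ increases this converges to the height function that vanishes on the infinite cluster of $\eta$. Its law is an invariant Gibbs measure, hence a mixture of the measures $\mathsf{HF}^{n,n+1}$.

By item 3, the spatial average of $\tau^*$ is almost surely non-zero. Let $\kappa$ be its sign. If all clusters of $\omega^*$ were finite, this average would vanish. Hence, for a fixed face $f$,

$$
\vartheta:=\Phi\big(f\overset{*}{\leftrightarrow}\infty\big)>0,
$$

where the star denotes connection in $\omega^*$.

Changing the sign of one finite cluster does not change $\kappa$. So, given $\omega$, a finite cluster of $\omega^*$ has sign $-\kappa$ with probability $1/2$. In that case it avoids the heights $n,n+1$. By item 2, the cluster $\mathcal C^*(f)$ of $f$ satisfies

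$$
\Phi\big(k\le\operatorname{diam}\mathcal C^*(f)<\infty\big)\le2Me^{-\alpha k}. \tag{4.2}
$$

*Step 3: connections in $\omega$ decay.* Place the origin at a vertex, so that $\Gamma$ is the vertex set of $\mathbb L_\theta$, and put $\varepsilon=\alpha/6$. We claim that

$$
\Phi(0\leftrightarrow x)<e^{-\varepsilon|x|}\qquad\text{whenever }e^{-\varepsilon|x|}\le\vartheta^2/2. \tag{4.3}
$$

Suppose that this fails for some $x$. By FKG and uniqueness of the infinite dual cluster, $\Phi(f\overset*\leftrightarrow f+x)\ge\vartheta^2$. By monotone convergence, we can therefore choose $r$ such that $D=\Lambda_r(0)$ satisfies

$$
\Phi(0\leftrightarrow x\text{ inside }D)\ge e^{-2\varepsilon|x|},\qquad \Phi_D\big(f\overset*\leftrightarrow f+x\big)\ge e^{-\varepsilon|x|}. \tag{4.4}
$$

In the second event, only edges dual to $E(D)$ are used.

Let $T=\bigcup_{j=0}^{n-1}(D+jx)$. Choose $y\in\Gamma$ at distance more than $2r+10$ from the line $\mathbb Rx$, and fix a path $\gamma$ from $-y$ to $y$. Choose $L$, independent of $n$, so large that $\gamma-Lx$ and $\gamma+(n+L)x$ avoid $E(T)$ and pass on opposite sides of $T$.

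Let $A$ be the event that these two paths are open and that, for both signs and all $-L\le j<n+L$,

$$
\pm y+jx\ \leftrightarrow\ \pm y+(j+1)x\quad\text{inside }D\pm y+jx.
$$

This event does not depend on $E(T)$, and it implies that an open circuit surrounds $f$. By FKG and (4.4),

$$
\Phi(A)\ge c_0\,e^{-4\varepsilon|x|n},
$$

with $c_0>0$ independent of $n$.

Let $B$ be the event that, for each $0\le j<n$, the faces $f+jx$ and $f+(j+1)x$ are connected in $\omega^*$ by edges dual to $E(D+jx)$. The event $B$ is decreasing. By the comparison between boundary conditions, FKG and (4.4),

$$
\Phi(B\mid A)\ge\Phi_T(B)\ge e^{-\varepsilon|x|n}.
$$

On $A\cap B$, the cluster $\mathcal C^*(f)$ is finite and has diameter at least $n|x|$. Thus (4.2) gives

$$
c_0\,e^{-5\varepsilon|x|n}\le2Me^{-\alpha|x|n}\qquad\text{for all }n.
$$

This is impossible, since $5\varepsilon<\alpha$. So (4.3) holds, and Lemma 4.2 completes the proof. $\square$

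### 4.2 Doubly periodic isoradial graphs

**Proposition 4.5.** *Let $t$ be a track of $\mathbb G$. If $\sigma$ decays exponentially on $\mathbb G^t$, then it decays exponentially on $\mathbb G$.*

*Proof.* Fix a black vertex $v\in\ell$. Let $z\in\Gamma$ be a non-zero translation preserving $t$, and let $z'\in\Gamma$ map $t$ to $t_m$. For $x\in\mathbb Zz+\mathbb Zz'$, put

$$
\chi(x)=\langle\sigma_v\sigma_{v+x}\rangle^+_{\mathbb G}.
$$

Then $\chi(-x)=\chi(x)>0$, and GKS gives $\chi(x+x')\ge\chi(x)\chi(x')$. We bound $\chi(iz+jz')$ in two ways.

First, for $j\ne0$ the vertex $v+iz+jz'$ lies outside $S_{|j|}$. In $\mathbb G^t$, the strip $S_n$ contains a ball around $v$ of radius proportional to $n$. By GKS and Proposition 2.2 with $A=\{v\}$,

$$
\chi(iz+jz')\le\langle\sigma_v\rangle^+_{\mathbb G,S_{|j|}}\le Ce^{-c|j|}. \tag{4.5}
$$

Second, Proposition 2.2 with $A=\{v,v+iz\}$ gives $\chi(iz)\le Ce^{-c|i|}$. With $K=1-\log\chi(z')$, supermultiplicativity then gives

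$$
\chi(iz+jz')\le\chi(iz)\,\chi(z')^{-|j|}\le Ce^{-c|i|+K|j|}. \tag{4.6}
$$

Use (4.5) when $2K|j|\ge c|i|$, and (4.6) otherwise. This shows that $\chi(x)$ decays exponentially in $|x|$.

Every vertex is within bounded distance of $v+\mathbb Zz+\mathbb Zz'$. By GKS, $\langle\sigma_u\sigma_{u'}\rangle^+$ therefore decays exponentially in $|u-u'|$. Since $\Phi(u\leftrightarrow u')\le\langle\sigma_u\sigma_{u'}\rangle^+$, Lemma 4.2 applies. $\square$

*Proof of Proposition 4.1.* By (2.2) and Proposition 4.4, $\sigma$ decays exponentially on $(\mathbb G^t)^s$. Apply Proposition 4.5 twice. $\square$

### 4.3 Conclusion

*Proof of Theorem 1.2.* By Proposition 4.1 and Lemma 3.1, $\sigma$ decays exponentially on $\mathbb G$ for all $\beta$ close to $1$. Hence $\beta_c^\sigma>1$.

Proposition 4.1 also applies to $\mathbb G^*$. As $\beta\to1$, the couplings dual to $(\beta J_e,\beta U_e)$ converge to the $Z$-invariant couplings of $\mathbb G^*$, and they are of type II. By Lemma 3.1, $\sigma$ decays exponentially for these dual couplings at some $\beta<1$. Applying Lemma 3.2 on $\mathbb G^*$ gives $\langle\tau_v\rangle^+_{\mathbb G,\beta}>0$. Hence $\beta_c^\tau<1$.

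The statement on exponential decay is Lemma 3.3. $\square$

*Proof of Corollary 1.3.* Let $(a,b)$ be the parameters (1.1) of $(\beta J,\beta U)$. The two equations read $a^2=b+b^2$ and $b^2=a+a^2$, respectively. As $\beta$ goes from $0$ to $\infty$, $a$ decreases from $1$ to $0$ and $b$ increases from $0$ to $1$. So each equation has a unique solution $\beta_*$.

On the triangular lattice, put $u=a/b$ at $\beta=\beta_*$. Then

$$
b=\frac1{u^2-1},\qquad a=\frac{u}{u^2-1},
$$

and the condition $a^2+b^2<1$ becomes $u>\sqrt3$. As $\Delta$ ranges over $(-\infty,0)$, the ratio $[2/3]/[1/3]$ takes every value $u>\sqrt3$, and then $[1]/[1/3]=u^2-1$. Thus $(\beta_*J,\beta_*U)$ are the couplings (1.2) with $\theta_e=\pi/3$, for some $\Delta<0$. Moreover, $\Delta\ge-1$ exactly when $U\le J$. Theorems 1.1 and 1.2 now give the result.

For the hexagonal lattice, exchange $a$ and $b$. $\square$
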